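# On the limits of monotonic rewriting for regular path queries and views

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular path query (RPQ) that is monotonically determined by RPQ views has a Datalog rewriting over them. Francis, Segoufin and Sirangelo, who proved this, asked whether linear Datalog with binary predicates always suffices, and whether monotonic determinacy remains decidable for conjunctive regular path queries (CRPQs). We answer both questions negatively. For RPQs, linear Datalog is insufficient at any arity. However, there is always a rewriting whose proofs have polylogarithmic height, which improves the known evaluation bound from polynomial time to NC. For a CRPQ with just two atoms, monotonic determinacy over RPQ views is undecidable and does not imply Datalog rewritability.

## 1 Introduction

A graph database is often available only through views that report which nodes are joined by certain kinds of paths. A user with a query $Q$ then wants to know whether the views carry enough information to answer it, and how difficult it is to extract the answer. Since path queries are monotone, it is natural to require that enlarging the view image never removes an answer. This requirement is *monotonic determinacy*.

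For RPQ queries and views, earlier work has established the following.

- Monotonic determinacy is ExpSpace-complete [6, 8].
- It implies that the query has a Datalog rewriting, and hence can be answered from the views in polynomial time [8].
- Determinacy without the monotonicity requirement is undecidable [9].

Francis, Segoufin and Sirangelo [8] end their paper with two questions about the monotonic case.

1. Can the rewriting always be taken in linear Datalog with intensional predicates of arity at most two?
2. Is monotonic determinacy decidable for CRPQs?

To our knowledge both have remained open. The closest later work is by Benedikt, Kikot, Ostropolski-Nalewaja and Romero [4], extended to constraints in [3]. It proves undecidability, and failure of Datalog rewritability, for Monadic Datalog queries over views that are unions of conjunctive queries. The key idea there is a view that returns the *cross product* of two axes, while allowing each pair to be witnessed by a tile instead. The views of [4] are not RPQs and its query is not a CRPQ, but the idea can be carried over to paths.

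**Example 1.** Let $V=a^*bc^*\cup\{t_1,\dots,t_k\}$. On a path labelled $a^mbc^n$, this view returns every pair consisting of a node before the $b$-edge and a node after it. A database without any $b$-edge can return the same pairs, by joining each of them with an edge labelled by some $t_i$. So a rewriting has to take into account all labellings of an $(m+1)\times(n+1)$ grid, although the original database is a path.

**Our results.** Let $N$ be the number of elements of the view image. For RPQ queries we show that:

- there is always a Datalog rewriting that derives each answer by a proof tree of height polylogarithmic in $N$, so evaluation is in NC (Theorem 1);
- for every $d$ there is an example in which every Datalog rewriting needs proof trees of height $\Omega(\log^d N)$ and size $2^{\Omega(\log^d N)}$ (Theorem 3);
- consequently, there is an example with no linear Datalog rewriting of any arity (Corollary 1).

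For Boolean CRPQs of the form $\exists u,v\; L(u,v)\wedge L'(u,v)$, still over RPQ views, we show that:

- monotonic determinacy is undecidable (Theorem 2);
- it does not imply Datalog rewritability (Theorem 4).

| Query | Testing monotonic determinacy | Datalog rewriting | Linear Datalog rewriting |
|---|---|---|---|
| RPQ | ExpSpace-complete [6, 8] | always [8], with polylogarithmic height [Th. 1] | not always [Cor. 1] |
| CRPQ | undecidable [Th. 2] | not always [Th. 4] | not always [Cor. 1] |

*Table 1: Monotonic determinacy and rewritability over RPQ views.*

**Techniques.** All our negative results use product views with alternative witnesses, together with query disjuncts that detect bad choices of witnesses, as in [4]. For CRPQs one product suffices, and the work lies in fitting all the checks into two atoms. For RPQs we nest products along a single path, so that finding a bad choice requires nested binary searches. Separation by search depth has a precedent in monotone circuit complexity [10], although our proof is direct.

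The positive result builds on the connection between views and constraint satisfaction [5], and on the pebble strategy of [8]. That strategy scans a path from left to right. We replace the scan by binary searches in a factorisation forest [11].

**Organization.** Section 2 gives definitions, and Section 3 relates Datalog to colouring games. Section 4 proves the positive result. Section 5 proves undecidability, and Section 6 proves the non-rewritability results. Section 7 lists open problems. The appendix contains the proof of Proposition 1.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. Logarithms are to base 2.

**Path queries.** A *database* is a finite set of directed edges labelled by letters of a finite alphabet. An *RPQ* is a regular language $L$ of nonempty words. It returns the set $L(D)$ of pairs joined in $D$ by a directed path, not necessarily simple, with label in $L$. A *CRPQ* is an existentially quantified conjunction of atoms $L(u,v)$, where each $L$ is an RPQ.

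**Views and rewritings.** Let $\mathbf V$ be a finite set of RPQs, called *views*. The *view image* $\mathbf V(D)$ is the relational instance with a fact $V(p,p')$ for each $V\in\mathbf V$ and $(p,p')\in V(D)$. Its *elements* are the nodes that occur in its facts.

A query $Q$ is *monotonically determined* by $\mathbf V$ if $\mathbf V(D)\subseteq\mathbf V(D')$ implies $Q(D)\subseteq Q(D')$. A *rewriting* is a query $R$ with $R(\mathbf V(D))=Q(D)$ for every $D$. Nothing is required of $R$ on instances that are not view images.

**Datalog and proof trees.** Datalog programs have neither negation nor constants. A program is *linear* if every rule body has at most one intensional atom. A *proof tree* has one node for each rule application. Its *size* is its number of nodes, and its *height* is the largest number of nodes on a branch.

Suppose a linear program has at most $k$ variables per rule. A smallest proof tree is a path that repeats no derived fact, so it has size $O(N^k)$ on an instance with $N$ elements.

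Given a proof tree, give each node a private copy of the variables of its rule. Identify the head variables of each child with the matching variables in its parent's body. The extensional atoms then form an instance, the *expansion* of the proof tree. The following is standard.

**Fact 1.** *Let a program have at most $k$ variables per rule, and let $P$ be the expansion of a proof tree for a goal fact over $S$. Then:*

1. *$P$ maps homomorphically to $S$;*
2. *the program derives a goal fact on every instance to which $P$ maps homomorphically;*
3. *$P$ has a tree decomposition whose tree is the proof tree and whose bags have at most $k$ elements.*

## 3 Between Datalog and colouring games

**Colouring problems.** A *colouring problem* has finitely many vertices and a finite set $C$ of colours. Each vertex has a *list* of allowed colours, and some ordered pairs of vertices have a *constraint*, which is a set of allowed pairs of colours. A *colouring* is an assignment of colours that respects all lists and constraints.

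A *template* consists of $C$ and a relation $T_V\subseteq C^2$ for each binary symbol $V$. It turns an instance into a colouring problem: every list is $C$, and each fact $V(p,p')$ imposes $T_V$ on $(p,p')$.

We use the existential pebble game in the following form. In each round, Spoiler may lift any pebbles and then pebbles a vertex. A vertex that is already pebbled keeps its colour. Otherwise Duplicator chooses a colour for it. Spoiler wins as soon as the pebbled vertices violate a list or a constraint. Duplicator *survives $r$ rounds* if she has a strategy that avoids losing for $r$ rounds, however many pebbles Spoiler uses.

**From proof trees to colourings.** Short proofs have colourable expansions.

**Lemma 1.** *Fix a template and a program with at most $k$ variables per rule. Suppose Duplicator survives $r$ rounds on $S$. If a proof tree over $S$ has height at most $r/k$, or size at most $2^{r/k-1}$, then its expansion has a colouring.*

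*Proof.* Let $P$ be the expansion. An *elimination forest* is a rooted forest on the elements of $P$ in which the elements of each fact lie on a common branch.

We build one from the decomposition of Fact 1. Arrange the elements of the root bag in a path and delete them from all other bags. Then recursively attach the forests for the remaining subtrees below this path. If the proof tree has height $t$, every branch gets at most $kt$ elements.

Alternatively, at each step we can remove a node that splits the current tree into parts of at most half its size. If the proof tree has size $s$, every branch then gets at most $k(1+\log s)$ elements. Under either hypothesis we obtain a forest with at most $r$ elements per branch.

Let $h:P\to S$ be a homomorphism. To colour $p$, let Spoiler pebble the images of the ancestors of $p$, from the top down, and then $h(p)$, without lifting any pebble. Give $p$ the colour that Duplicator's strategy gives $h(p)$. The elements of a branch are coloured within one play, so every fact is respected. ∎

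**From views to colourings.** We recall the template of [5]. Let the RPQ $Q$ be accepted by an automaton with state set $Z$, initial states $Z_0$, final states $Z_f$ and transition function $\delta$. The colours are the subsets of $Z$, and
$$T_V=\{(X,X') : \delta(X,u)\subseteq X' \text{ for some } u\in V\}.$$
An *$(x,y)$-colouring* is a colouring in which the colour of $x$ contains $Z_0$ and the colour of $y$ is disjoint from $Z_f$.

**Lemma 2** (essentially [5, 6]).

1. *If $x,y$ are elements of $\mathbf V(D)$ and $(x,y)\notin Q(D)$, then $\mathbf V(D)$ has an $(x,y)$-colouring.*
2. *Suppose $\mathbf V$ monotonically determines $Q$, and $D$ is a simple path from $x$ to $y$ with label in $Q$. Then $x,y$ are elements of $\mathbf V(D)$, and $\mathbf V(D)$ has no $(x,y)$-colouring.*

*Proof.* For (1), colour $p$ by the set of states reachable from $Z_0$ along a possibly empty path from $x$ to $p$.

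For (2), if $x$ or $y$ were not an element, renaming it would preserve the view image and destroy the answer $(x,y)$. Now suppose there is an $(x,y)$-colouring. For each fact $V(p,p')$, choose a word $u$ witnessing that the colours of $p,p'$ are related by $T_V$. Join $p$ to $p'$ by a fresh path labelled $u$. The resulting database $D'$ satisfies $\mathbf V(D)\subseteq\mathbf V(D')$.

Every path from $x$ to $y$ in $D'$ is a concatenation of these fresh paths. By induction, it leads from $Z_0$ only to states in the colour of $y$. Hence $(x,y)\notin Q(D')$, a contradiction. ∎

**Chain problems.** Fix a finite monoid $M$, a finite set $C$, and relations $\Gamma_\mu\subseteq C^2$ for $\mu\in M$. A *chain problem* has vertices $1,\dots,n$, arbitrary lists, and elements $g_1,\dots,g_n\in M$. The constraint on each pair $p<p'$ is $\Gamma_{g_pg_{p+1}\cdots g_{p'-1}}$.

**Proposition 1.** *There are constants $\kappa,\gamma$, depending only on $M$ and $C$, such that Spoiler wins every chain problem that has no colouring using $\kappa$ pebbles and $O(\log^\gamma n)$ rounds.*

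The proof is in the appendix. The two bounds have to hold together: the first will limit the arity of our rewriting, and the second the height of its proofs.

## 4 Rewritability

**Theorem 1.** *Let the RPQ $Q$ be monotonically determined by RPQ views $\mathbf V$. There are a constant $\gamma$ and a Datalog rewriting such that, on every view image with $N$ elements, every answer has a proof tree of height $O(\log^\gamma N)$. In particular, $Q(D)$ can be computed from $\mathbf V(D)$ in NC.*

*Proof.* Take the template of Lemma 2 and a morphism into a finite monoid $M$ that recognises all the views. Let $\Gamma_\mu$ be the intersection of the $T_V$ over the views $V$ containing the words mapped to $\mu$. An empty intersection is $C^2$. Let $\kappa\ge2$ and $\gamma$ be given by Proposition 1.

We use a canonical program in the sense of [7]. For each tuple $\bar X$ of at most $\kappa$ colours it has a predicate $F_{\bar X}(x,y,\bar z)$. The intended meaning is that no $(x,y)$-colouring gives $\bar z$ the colours $\bar X$. All variables range over the elements of the input, which an auxiliary predicate collects. The rules are:

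- $F_{X,X'}(x,y,z,z')\leftarrow V(z,z')$, if $(X,X')\notin T_V$;
- $F_X(x,y,x)$, if $Z_0\not\subseteq X$;
- $F_X(x,y,y)$, if $X\cap Z_f\ne\emptyset$;
- $F_{\bar X}(x,y,\bar z)\leftarrow F_{\bar X'}(x,y,\bar z')$, if $(\bar X',\bar z')$ arises from $(\bar X,\bar z)$ by deleting and permuting positions;
- $F_{\bar X}(x,y,\bar z)\leftarrow\bigwedge_{X\in C}F_{\bar X,X}(x,y,\bar z,z)$, if $|\bar X|<\kappa$.

The goal is $F_{()}(x,y)$. Every rule preserves the intended meaning. By Lemma 2(1), every pair derived on $\mathbf V(D)$ therefore belongs to $Q(D)$.

Conversely, let $(x,y)\in Q(D)$, and take a shortest witnessing path. An accepting run on it repeats no pair of a node and a state, so the path visits each node at most $|Z|$ times. Let $D_0$ be a simple path with the same label. The natural map from $D_0$ to $D$ induces a homomorphism $\mathbf V(D_0)\to\mathbf V(D)$. Thus $\mathbf V(D_0)$ has $n\le |Z|N$ elements.

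List these elements in path order. By Lemma 2(2), the first and last are the ends of $D_0$. Let $g_p$ be the image in $M$ of the word between the $p$th element and the next, and put $g_n=1$. Express the conditions on the two ends by lists. This gives a chain problem, which has no colouring by Lemma 2(2). Spoiler therefore wins it with $\kappa$ pebbles in $O(\log^\gamma N)$ rounds.

If Spoiler can win from a position in $t$ more rounds, then the corresponding $F$-fact has a proof tree of height $2t+O(1)$ over $\mathbf V(D_0)$. Indeed, the first three kinds of rule detect violations, the fourth lifts pebbles, and the fifth places a pebble. Apply this to the empty position, and map the proof tree into $\mathbf V(D)$.

Finally, one stage of bottom-up evaluation of a fixed program is first-order definable. Running $O(\log^\gamma N)$ stages gives uniform circuits of polynomial size and polylogarithmic depth. ∎

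## 5 Undecidability of monotonic determinacy

**Theorem 2.** *It is undecidable whether a query $\exists u,v\;L(u,v)\wedge L'(u,v)$, with $L,L'$ RPQs, is monotonically determined by a set of RPQ views.*

The theorem also holds for binary CRPQs: add a conjunct $z(x,y)$, where $z$ is a fresh letter with its own view.

A *tiling problem* has a finite set $\Theta$ of tiles, relations $\mathit{Hor},\mathit{Ver}\subseteq\Theta^2$, and sets $\mathit{Init},\mathit{Fin}\subseteq\Theta$. A *solution* is a map $\tau:[m]\times[n]\to\Theta$, for some $m,n\ge1$, such that:

- $(\tau(i,j),\tau(i+1,j))\in\mathit{Hor}$ and $(\tau(i,j),\tau(i,j+1))\in\mathit{Ver}$ whenever these are defined;
- $\tau(1,1)\in\mathit{Init}$ and $\tau(m,n)\in\mathit{Fin}$.

It is well known that the existence of a solution is undecidable. We use the same form of the problem as [4].

**The query and the views.** Enumerate the forbidden pairs as $(t_1,t'_1),\dots,(t_q,t'_q)$. Each entry is either *horizontal*, meaning outside $\mathit{Hor}$, or *vertical*, meaning outside $\mathit{Ver}$. A pair forbidden in both directions is listed twice. We may assume $q\ge1$.

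The alphabet consists of the tiles and the letters $a,b,c,\vdash,\dashv,e_1,\dots,e_q$. Put $e=e_1\cdots e_q$ and $e_{\ge s}=e_s\cdots e_q$. Define
$$
\begin{aligned}
\mathit{Main}&={\vdash}\,e\,(ae)^*\,b\,c^*\,{\dashv}, &
\mathit{Start}&={\vdash}\,e\,(\Theta\setminus\mathit{Init})\,{\dashv},\\
A&=\bigcup_s e_{\ge s}\,t_s, &
B&=\bigcup_{s\text{ horizontal}}e_{\ge s}\,a\,e\,t'_s\;\cup\bigcup_{s\text{ vertical}}e_{\ge s}\,t'_s\,c .
\end{aligned}
$$
The query is
$$Q=\exists u,v\;(\mathit{Main}\cup\mathit{Start}\cup A)(u,v)\wedge(\mathit{Main}\cup\mathit{Start}\cup B)(u,v).$$
It holds exactly when some path has its label in $\mathit{Main}\cup\mathit{Start}$, or some pair is joined by both an $A$-path and a $B$-path. The letters $e_s$ give every forbidden pair its own starting nodes. This is what lets two atoms perform all the checks.

The views $\mathbf V$ are $\{\sigma\}$ for each letter $\sigma\ne b$, together with
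$$G=(ae)^*bc^*\cup\Theta \qquad\text{and}\qquad \mathit{Last}=\{b\}\cup\mathit{Fin}.$$

Let $D_{m,n}$ be the simple path labelled ${\vdash}e(ae)^{m-1}bc^{n-1}{\dashv}$. Its $i$th *segment* is the subpath carrying the $i$th occurrence of $e$, and $x_i$ is the last node of that segment. Call the nodes entered by $b$ and by the successive $c$'s $y_n,y_{n-1},\dots,y_1$, in that order. On $D_{m,n}$, the view $G$ returns all pairs $(x_i,y_j)$, and $\mathit{Last}$ returns $(x_m,y_n)$.

**Layouts.** We define the counterexample databases in enough generality to reuse them in Section 6. A *layout* over $[m]\times[n]$ consists of:

- finitely many *columns*, each with an index in $[m]$, and finitely many *rows*, each with an index in $[n]$;
- some arcs $X\to X'$ between columns, each increasing the index by one;
- some arcs $Y'\to Y$ between rows, each decreasing the index by one;
- a set of *cells* $(X,Y)$, each pairing a column with a row.

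A *tiling* $\tau$ of the layout assigns tiles to its cells so that:

- the tiles of $(X,Y)$ and $(X',Y)$ are related by $\mathit{Hor}$ whenever $X\to X'$;
- the tiles of $(X,Y)$ and $(X,Y')$ are related by $\mathit{Ver}$ whenever $Y'\to Y$;
- cells with indices $(1,1)$ get tiles in $\mathit{Init}$, and cells with indices $(m,n)$ get tiles in $\mathit{Fin}$.

The database $D(\tau)$ has a fresh path labelled $e$ for each column, a node for each row, a source and a sink. Its other edges are:

- an $a$-edge from the end of $X$ to the beginning of $X'$, for each arc $X\to X'$;
- a $c$-edge for each arc between rows;
- a $\vdash$-edge from the source to the beginning of each column of index 1;
- a $\dashv$-edge from each row of index 1 to the sink;
- an edge labelled $\tau(X,Y)$ from the end of $X$ to $Y$, for each cell.

**Lemma 3.** *$Q$ is false in $D(\tau)$.*

*Proof.* There is no $b$-edge, and hence no $\mathit{Main}$-path. A $\mathit{Start}$-path would pass through a cell with indices $(1,1)$ whose tile is not initial.

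Suppose an $A$-path and a $B$-path share both ends. Their first node has an outgoing edge labelled by some $e_s$, and such a node has no other outgoing edge. So both paths use the same $s$ and reach the end of the same column $X$. The $A$-path ends in a row $Y$ with $\tau(X,Y)=t_s$.

If $s$ is horizontal, the $B$-path gives an arc $X\to X'$ with $\tau(X',Y)=t'_s$. If $s$ is vertical, it gives an arc $Y'\to Y$ with $\tau(X,Y')=t'_s$. Either contradicts that $\tau$ is a tiling. ∎

Theorem 2 follows from the next proposition.

**Proposition 2.** *$Q$ is monotonically determined by $\mathbf V$ if and only if the tiling problem has no solution.*

*Proof.* A solution $\tau$ tiles the layout with one column and one row per index, all possible arcs, and all cells. The database $D(\tau)$ is then $D_{m,n}$ with its $b$-edge removed and the tile edges added. Hence $\mathbf V(D_{m,n})\subseteq\mathbf V(D(\tau))$. The query is true in $D_{m,n}$ and, by Lemma 3, false in $D(\tau)$.

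Now suppose there is no solution. Let $Q$ hold in $D$, and let $\mathbf V(D)\subseteq\mathbf V(D')$. Every edge of $D$ not labelled $b$ is in $D'$. We may therefore assume that $D$ has a $\mathit{Main}$-path, since the other ways of satisfying $Q$ do not use $b$. Name the nodes of this path as in $D_{m,n}$. They need not be distinct.

Every pair $(x_i,y_j)$ is in $G(D')$. If one of them is witnessed by a word in $(ae)^*bc^*$, add to that witness the part of the original path before $x_i$ and the part after $y_j$. This gives a $\mathit{Main}$-path in $D'$.

Otherwise $D'$ has a tile edge from $x_i$ to $y_j$ for all $i,j$. Choose one, and call its label $\tau(i,j)$. The view $\mathit{Last}$ allows us to choose $\tau(m,n)\in\mathit{Fin}$. As $\tau$ is not a solution, there are two possibilities.

- $\tau(1,1)\notin\mathit{Init}$. Then $D'$ has a $\mathit{Start}$-path.
- Some forbidden pair $s$ occurs at $(i,j)$ and its horizontal or vertical successor. Then the node before $e_s$ in the $i$th segment is joined to $y_j$ by both an $A$-path and a $B$-path.

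In both cases $Q$ holds in $D'$. ∎

## 6 Non-rewritability

**Non-rewritability in linear Datalog.** We first show that the exponent in Theorem 1 cannot be bounded independently of the query and views.

**Theorem 3.** *For every $d\ge1$ there is an RPQ $Q$, monotonically determined by RPQ views $\mathbf V$, with the following property. For every Datalog rewriting there is $\varepsilon>0$ such that, for infinitely many $N$, some view image with $N$ elements has an answer all of whose proof trees have height at least $\varepsilon\log^dN$ and size at least $2^{\varepsilon\log^dN}$.*

**Corollary 1.** *Some RPQ is monotonically determined by RPQ views but has no linear Datalog rewriting, of any arity.*

*Proof.* Take $d=2$. Linear programs have proof trees of polynomial size. ∎

The same argument excludes every program with proof trees of polynomial size, the class studied in [12]. In particular it excludes nested transitive closures of CRPQs. The classical separation of linear Datalog from Datalog [1] does not give Corollary 1, because a rewriting has to be correct only on view images.

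We prove Theorem 3 by turning a template into views, and then choosing a suitable template. Letters that declare the colours of their endpoints come from [5]. The treatment of mixed witnesses follows the helper queries of [4].

Let $L_1,\dots,L_n$ be RPQs over an alphabet $\Sigma_0$, including $\{\sigma\}$ for each $\sigma\in\Sigma_0$. Let $T_1,\dots,T_n\subseteq C^2$ be a template. Add a fresh letter $\sharp$, and put $L_0=\{\sharp\}$ and $T_0=C^2$.

For a word $w$, let $S(w)$ be the instance on the positions $0,\dots,|w|$ that has the fact $V_j(p,p')$ whenever $p<p'$ and the infix between them is in $L_j$. Put
$$K=\{w\in\Sigma_0^* : S(w)\text{ has no colouring}\}.$$
This language is definable in monadic second-order logic, and so is regular.

Call the letters of $\Sigma_0\cup\{\sharp\}$ *plain*. Add a *coloured* letter $[j,\alpha,\beta]$ for each $j$ and each $(\alpha,\beta)\in T_j$. Two consecutive letters *clash* if exactly one of them is plain, or if they are $[j,\alpha,\beta]$ and $[j',\alpha',\beta']$ with $\beta\ne\alpha'$. Let $\mathit{Clash}$ be the language of words containing a clash. The query is
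$$Q=\sharp K\sharp\cup\mathit{Clash},$$
and the views are $\mathit{Clash}$ and
$$V_j=L_j\cup\{[j,\alpha,\beta] : (\alpha,\beta)\in T_j\}\qquad(0\le j\le n).$$
The view image of the simple path labelled $\sharp w\sharp$, for $w\in\Sigma_0^*$, is $S(\sharp w\sharp)$.

**Proposition 3.** *$Q$ is monotonically determined by these views. Moreover, for any Datalog rewriting, no proof tree of a goal fact over $S(\sharp w\sharp)$ has a colourable expansion.*

*Proof.* Let $\mathbf V(D)\subseteq\mathbf V(D')$ and $(x,y)\in Q(D)$. We may assume $(x,y)\notin\mathit{Clash}(D')$, since otherwise we are done. As $\mathit{Clash}$ is a view, $D$ then has a path from $x$ to $y$ labelled $\sharp w\sharp$ with $w\in K$.

This path maps $S(\sharp w\sharp)$ homomorphically into $\mathbf V(D')$. For each fact, choose a witnessing path in $D'$. Each witness is a plain word or a single coloured letter.

Every directed path of facts from the first position to the last gives a path from $x$ to $y$ in $D'$, which contains no clash. Every fact lies on such a path, and all such paths begin with the same $\sharp$-fact. So the witnesses are either all plain or all coloured.

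If they are all plain, the witnesses of the one-letter facts spell $\sharp w\sharp$, and $(x,y)\in Q(D')$.

Suppose they are all coloured. Each position of $S(w)$ has both incoming and outgoing facts in $S(\sharp w\sharp)$. Any incoming fact followed by any outgoing fact extends to a path from the first position to the last. Hence all the witnesses at that position declare the same colour for it. This gives a colouring of $S(w)$, contradicting $w\in K$.

For the second statement, let $\chi$ be a colouring of an expansion $P$. There are no $\mathit{Clash}$-facts in $P$, because $P$ maps to $S(\sharp w\sharp)$. Replace each fact $V_j(p,p')$ by an edge labelled $[j,\chi(p),\chi(p')]$. The resulting database $D'$ has no plain letters and no clashes, so $Q(D')=\emptyset$. But $P\subseteq\mathbf V(D')$, so by Fact 1 the rewriting returns an answer. This is a contradiction. ∎

We now choose the colouring problem. Its colours are $0_i$ and $1_i$ for $i\in[d]$, and we call $i$ their *rank*. Its vertices are the points of $[m]^d$, where $m=2^t+1$ and $t\ge1$.

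A *level-$i$ block* is the set of points with given values of the coordinates $i+1,\dots,d$. Thus level-0 blocks are single points. For $i\ge1$, a level-$i$ block has $m$ *children* of level $i-1$, numbered by coordinate $i$. The conditions, for each $i\in[d]$, are:

- **(C1)** A point with $p_i=1$ cannot have colour $1_i$, and a point with $p_i=m$ cannot have colour $0_i$.
- **(C2)** If $p$ lies in a child of a level-$i$ block and $p'$ lies in the next child, then $(p,p')$ cannot have colours $(0_i,1_i)$.

Condition (C2) applies to the whole cross product of the two children.

**Lemma 4.** *This problem has no colouring, but Duplicator survives $t^d-1$ rounds.*

*Proof.* Given a colouring, we show by induction that every level-$i$ block contains a point of rank greater than $i$. This is trivial for $i=0$ and impossible for $i=d$.

Suppose a level-$i$ block has no such point. By induction, each child contains a point of rank exactly $i$. Choose one in each child. By (C1), the first has colour $0_i$ and the last has colour $1_i$. Some consecutive pair therefore violates (C2).

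For the strategy, Duplicator keeps integers $\mathit{lo}$ and $\mathit{hi}$ for each block of positive level, initially $1$ and $m$. She answers repeated questions as before. A new point is passed to its level-1 block. A level-$i$ block that receives a point from its child number $j$ uses the first applicable rule:

1. If $j\le\mathit{lo}$, answer $0_i$. If $j\ge\mathit{hi}$, answer $1_i$.
2. If $\mathit{hi}-\mathit{lo}\ge3$, move one of the two bounds to $j$, so as to keep at least half of the difference $\mathit{hi}-\mathit{lo}$. Then answer by rule 1.
3. Otherwise, pass the point up to the parent block.

The difference $\mathit{hi}-\mathit{lo}$ always stays at least 2. Within a level-$i$ block, colour $0_i$ occurs only in children numbered at most $\mathit{lo}$, and colour $1_i$ only in children numbered at least $\mathit{hi}$. So all answers respect (C1) and (C2). The strategy fails only if the level-$d$ block has to pass a point up.

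A block passes a point up only when its difference has fallen from $2^t$ to 2. This takes at least $t-1$ moves of a bound. Those moves are caused by points from distinct children, and the point passed up comes from yet another child. By induction, a level-$i$ block that passes a point up contains at least $t^i$ points that have been asked. Taking $i=d$ proves the lemma. ∎

*Proof of Theorem 3.* We describe these problems by words over an alphabet independent of $m$. Let $\Sigma_0=\{\mathrm{first},\mathrm{middle},\mathrm{last}\}^d$. The letter of a point $p$ records, for each $i$, whether $p_i=1$, $1<p_i<m$, or $p_i=m$. The *carry* of a letter is the least $i$ whose entry is not $\mathrm{last}$, or $d+1$ if there is none.

List the points lexicographically, with coordinate 1 changing fastest, and let $w_m$ be the resulting word. Identify each point with the position just before its letter. Use the following languages and relations.

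- For each letter $\sigma$, take the language $\{\sigma\}$. Its relation allows a pair of colours exactly when the first colour satisfies (C1) for a point with letter $\sigma$.
- For each $i\in[d]$, take the language of words with exactly one letter of carry $i$ and all other letters of smaller carry. Its relation is $C^2\setminus\{(0_i,1_i)\}$.

The second language joins $p$ to $p'$ exactly when they are points in consecutive children of a level-$i$ block. Hence $S(\sharp w_m\sharp)$ expresses (C1) and (C2), and has three further positions whose colours are unconstrained. By Lemma 4, $w_m\in K$, and Duplicator survives $t^d-1$ rounds on $S(\sharp w_m\sharp)$.

Take the query and views of Proposition 3, and a rewriting with at most $k$ variables per rule. The two ends of the path labelled $\sharp w_m\sharp$ form an answer. By Proposition 3 and Lemma 1, every proof tree for this answer has height greater than $(t^d-1)/k$ and size greater than $2^{(t^d-1)/k-1}$. The view image has $N=m^d+3$ elements, so $t=\Theta(\log N)$. ∎

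**Non-rewritability in Datalog.** With two atoms in the query, even full Datalog is insufficient.

**Theorem 4.** *Some query $\exists u,v\;L(u,v)\wedge L'(u,v)$ is monotonically determined by RPQ views but has no Datalog rewriting.*

We use a tiling problem from [4], which adapts a parity construction of [2]. Regard the $\ell\times\ell$ grid as a structure with horizontal and vertical successor relations, an initial mark on $(1,1)$, and a final mark on $(\ell,\ell)$. A tiling of any structure in this signature is a homomorphism to $(\Theta,\mathit{Hor},\mathit{Ver},\mathit{Init},\mathit{Fin})$.

**Fact 2** ([4, Section 7]). *There is a tiling problem without a solution that has the following property for all $2\le k<\ell$. Every finite structure that maps homomorphically to the $\ell\times\ell$ grid, and has a tree decomposition with bags of size at most $k$, can be tiled.*

*Proof of Theorem 4.* Apply the construction of Section 5 to this tiling problem. Proposition 2 gives monotonic determinacy. Suppose there is a rewriting with at most $k\ge2$ variables per rule, and put $\ell=k^2+1$. Let $P$ be the expansion of a proof tree for its goal over $\mathbf V(D_{\ell,\ell})$, with homomorphism $h:P\to\mathbf V(D_{\ell,\ell})$.

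We extract a layout from $P$. Consider the elements that $h$ maps into segments, and group them into connected components under the facts of the views $\{e_s\}$. Each component maps into a single segment. Make it a column, indexed by the number of that segment. Every element mapped to $y_j$ is a row of index $j$. The $a$-facts and $c$-facts give the arcs. The $G$-facts and $\mathit{Last}$-facts give the cells.

Consider the undirected graph on the columns and rows whose edges are the arcs and cells. It is obtained from the underlying graph of $P$ by contractions and deletions. By Fact 1, it therefore has a tree decomposition with bags of size at most $k$.

Let $W$ be the structure on the cells whose relations and marks are those in the definition of a tiling of a layout. The indices map $W$ homomorphically to the $\ell\times\ell$ grid. Replace each bag by the set of cells whose column and row both belong to it. We claim that this gives a tree decomposition of $W$.

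The bags containing a given cell form the nonempty intersection of two subtrees, which is connected. Two related cells arise from a triangle in the graph, and every triangle lies in a bag. This proves the claim. The new bags have at most $k^2<\ell$ elements, so Fact 2 gives a tiling $\tau$ of the layout.

Finally, $P$ maps homomorphically to $\mathbf V(D(\tau))$. Send an element $p$ of a column to the node of that column's path at the same offset as $h(p)$ has in its segment. Send rows to themselves, and the remaining elements to the source or the sink, according to $h$. The facts of the one-letter views are preserved by construction. Each $G$-fact is witnessed by a tile edge. Each $\mathit{Last}$-fact gives a cell with indices $(\ell,\ell)$, so it is witnessed by a final tile.

By Fact 1, the rewriting is true on $\mathbf V(D(\tau))$. This contradicts Lemma 3. ∎

## 7 Conclusion

Both questions of [8] on monotonic determinacy have negative answers. For RPQs, rewritings can always be evaluated in polylogarithmic parallel time, but may need superpolynomial proof trees. Intersecting two RPQs in the query loses both decidability and Datalog rewritability.

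Our lower bounds concern Datalog, and we do not know whether the RPQ answers can always be computed from the views in NL by other means. We also leave open whether the existence of a linear Datalog rewriting is decidable, whether Theorem 1 extends to two-way RPQs, and whether monotonically determined CRPQs always have polynomial-time rewritings.

## Appendix: proofs for Section 3

We say that Spoiler *obtains* something if he has a strategy that either wins or produces it. We may thus always assume that the pebbled vertices violate nothing. Subroutines lift only their own pebbles, and pebbles that are no longer needed are lifted.

### Uniform problems

A *uniform problem* has vertices $1,\dots,r$, arbitrary lists, and two relations on colours. The relation $\mathit{Near}$ constrains each pair $(p,p+1)$, and $\mathit{Far}$ constrains each pair $(p,p')$ with $p'\ge p+2$.

Let $[i,j]$ be an interval whose ends are pebbled. A *sketch* of it is a set of pebbles on its interior vertices with the following property. Some colouring of $[i,j]$ agrees with the pebbles at $i$ and $j$, and gives every interior vertex a colour carried by a pebble of the sketch.

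**Lemma 5.** *For each fixed $s\ge0$, Spoiler can use $O(1)$ pebbles and $O(\log^s r)$ rounds to obtain either a sketch of $[i,j]$, or $s+1$ interior pebbles with distinct colours.*

*Proof.* For $s=0$, the empty set is a sketch if the interior is empty. Otherwise Spoiler pebbles any interior vertex.

For $s\ge1$, he first runs the strategy for $s-1$ on $[i,j]$. Unless it gives a sketch, it gives $s$ interior pebbles with distinct colours. Let $Y$ be the set of these colours. He keeps these pebbles, and stops successfully if an interior vertex ever receives a colour outside $Y$. Assume that this does not happen.

*Case 1: $Y\times Y\subseteq\mathit{Far}$.* For an interior vertex $p$, let $\Lambda'(p)$ consist of the colours in $Y$ that are on the list of $p$ and compatible with the pebbles at $i$ and $j$. Call two pebbled vertices *joinable* if the vertices between them can be given colours from $\Lambda'$ so that all consecutive pairs, including those at the two ends, satisfy $\mathit{Near}$.

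If $i$ and $j$ are joinable, the resulting assignment is a colouring of $[i,j]$. The pebbles carrying $Y$ are then a sketch.

Otherwise Spoiler pebbles the midpoint $p$ of the current non-joinable pair. Its colour lies in $\Lambda'(p)$, so one of the two halves is again non-joinable. After $O(\log r)$ rounds he has a consecutive non-joinable pair, which violates $\mathit{Near}$.

*Case 2: some $(\alpha,\beta)\in Y\times Y$ is not in $\mathit{Far}$.* To *test* a vertex $h$, Spoiler pebbles it and runs the strategy for $s-1$ on $[i,h]$. Call the outcome *low* if it is a sketch. Otherwise call it *high*. A high outcome displays every colour of $Y$, so it includes a pebble of colour $\alpha$ strictly before $h$.

Vertex $i$ has a trivial low outcome, and the first run gave a high outcome for $j$. Spoiler performs a binary search, keeping the pebbles of the latest low test and the latest high test. After $O(\log r)$ tests he has pebbles on some $h$ and $h+1$, a sketch of $[i,h]$, and a pebble of colour $\alpha$ at a vertex at most $h$.

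He now runs the strategy for $s-1$ on $[h+1,j]$. If it displayed all of $Y$, it would put colour $\beta$ on a vertex at least $h+2$, violating $\mathit{Far}$. So he obtains a sketch of $[h+1,j]$.

Concatenate the two colourings provided by the sketches, and consider $p\le h<p'$. Their colours are carried by pebbled vertices $\tilde p\le h<\tilde p'$. We can choose these so that $\tilde p=h$ exactly when $p=h$, and $\tilde p'=h+1$ exactly when $p'=h+1$. The pairs $(p,p')$ and $(\tilde p,\tilde p')$ then have the same constraint, so that constraint is satisfied.

The concatenation is therefore a colouring of $[i,j]$. The two sketches, together with those of $h,h+1$ that are interior to $[i,j]$, form a sketch.

In both cases the strategy for $s-1$ is called $O(\log r)$ times, and only a bounded number of its outcomes are kept at once. This gives the stated bounds. ∎

When $s$ is the number of colours, the second outcome is impossible, so Spoiler obtains a sketch.

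### Proof of Proposition 1

We have to show that Spoiler wins an uncolourable chain problem with a bounded number of pebbles in polylogarithmically many rounds.

Simon's theorem [11] gives a number $H$, depending only on $M$, with the following property. Every nonempty sequence over $M$ is the sequence of leaves of an ordered tree of height at most $H$ in which each inner node either:

- has two children; or
- has at least three children, all with the same product $e$, where $e^2=e$.

Fix such a tree for $g_1,\dots,g_n$, and identify its nodes with intervals of vertices.

In an interval $U=[i,j]$, the *type* of a vertex $p$ with colour $\alpha$ is
$$(g_i\cdots g_{p-1},\;\alpha,\;g_p\cdots g_j).$$
A *summary* of $U$ is a set of pebbles in $U$ such that some colouring of $U$ uses only types carried by those pebbles. One pebble per type suffices, so a summary can be reduced to at most $|M|^2|C|$ pebbles.

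We show, by induction on the height of a node, that Spoiler obtains a summary of it with a bounded number of pebbles in polylogarithmically many rounds. The constants depend only on $M$, $C$ and the height. An uncolourable problem has no summary at the root, so this proves the proposition.

*Leaves.* Spoiler pebbles the single vertex.

*Nodes with two children.* Spoiler obtains summaries of both children. Take vertices of types $(\lambda,\alpha,\rho)$ in the left child and $(\lambda',\alpha',\rho')$ in the right child. They are compatible exactly when $(\alpha,\alpha')\in\Gamma_{\rho\lambda'}$. This depends only on their types, and the pebbles violate nothing. Hence the two colourings provided by the summaries combine into a colouring of the parent.

Within each child, a vertex's type determines its type in the parent. The union of the two summaries is therefore a summary of the parent.

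*Nodes with children $U_1,\dots,U_r$ of idempotent product $e$.* Define a uniform problem on $1,\dots,r$ whose colours are sets of types.

- The list of $q$ contains a set $X$ if $U_q$ has a colouring with all its types in $X$.
- A pair $(X,X')$ is in $\mathit{Near}$ if $(\alpha,\alpha')\in\Gamma_{\rho\lambda'}$ for all $(\lambda,\alpha,\rho)\in X$ and $(\lambda',\alpha',\rho')\in X'$.
- The relation $\mathit{Far}$ is defined in the same way, with $\Gamma_{\rho e\lambda'}$ in place of $\Gamma_{\rho\lambda'}$.

Spoiler simulates a pebble on $q$ by obtaining a summary of $U_q$. Its colour is the set of types in that summary, which belongs to the list of $q$. Since $e$ is idempotent, a violation of $\mathit{Near}$ or $\mathit{Far}$ yields a violation between two real pebbles.

He pebbles $1$ and $r$ in this simulated game, and uses Lemma 5 to obtain a sketch of $[1,r]$. Let $X_1,\dots,X_r$ be the colouring provided by the sketch. Colour each $U_q$ using only types from $X_q$. By the definitions of $\mathit{Near}$ and $\mathit{Far}$, these colourings combine into a colouring of the parent.

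A type $(\lambda,\alpha,\rho)$ in $U_q$ becomes the following type in the parent:
$$
(\lambda,\alpha,\rho e)\ \text{ if } q=1,\qquad
(e\lambda,\alpha,\rho e)\ \text{ if } 1<q<r,\qquad
(e\lambda,\alpha,\rho)\ \text{ if } q=r.
$$
The sets $X_1$ and $X_r$ are carried by the simulated pebbles at the two ends. Every other $X_q$ is carried by an interior simulated pebble. Hence every type used in the parent is carried by a real pebble, and these pebbles form a summary.

The uniform problem has at most $2^{|M|^2|C|}$ colours. So this step multiplies the number of pebbles by a constant, and the number of rounds by a fixed power of $\log n$. The tree has height at most $H$, which completes the proof. ∎
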